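\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bB}{\mathfrak{B}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\beps}{\boldsymbol{\epsilon}}

\newtheorem{thm}{\textsc{Theorem}}[section]
\newtheorem{prop}[thm]{\textsc{Proposition}}
\newtheorem{lem}[thm]{\textsc{Lemma}}

\title{\bf A short proof of selection consistency for externally-informed $\ell_0$ penalties, with a sharp correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the main theorem of Rognon-Vael, Rossell and Zwiernik on linear regression with block-dependent $\ell_0$ penalties. It asserts that the normalized model scores concentrate on the true support, and that this support is selected with probability tending to one, when each penalty $\kappa_j$ exceeds the log-number of inactive variables in its block by some $f_j\to\infty$ and a beta-min condition holds. We show that the first assertion is false as stated, even for orthogonal designs. We then prove both assertions, with the beta-min condition unchanged, when $\liminf f_j/\ln\kappa_j>3/5$. The constant $3/5$ cannot be lowered. The proof bounds one fractional moment of the sum of all the scores, by induction on the variables. It uses two Gaussian integrals and Jensen's inequality, and needs no chi-squared tail bounds.
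\end{abstract}

\noindent{\it Keywords:} high-dimensional statistics, support recovery, fractional moments, normalized scores.

\section{Introduction}

External information often suggests that some groups of variables in a regression are sparser than others. A simple way to exploit it is to give each group its own $\ell_0$ penalty. \citet{RRZ}, henceforth RRZ, developed a theory for this method in the model
\begin{equation}\label{eq:model}
\by=\bX\bbeta^*+\beps,\qquad \beps\sim N(0,I_n),
\end{equation}
with a fixed design $\bX\in\R^{n\times p}$. Their main result, Theorem~3.3, makes two assertions. The first is strong consistency: the normalized score of the true model, a pseudo-posterior probability, tends to one. The second, deduced from the first, is that the true model is selected with probability tending to one. The proof bounds each model's expected score by integrating chi-squared tails, and rests on eight auxiliary lemmas.

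Our main contribution is a self-contained proof of about a page and a half. It gives a finite-sample inequality, from which both assertions and a rate follow.

The statement has to be corrected, because as printed it is false. RRZ allow the penalty to exceed the log-number of inactive variables by an arbitrarily slowly diverging margin. Strong consistency needs a margin of at least a constant times the logarithm of the penalty. Our second contribution is to show that the right constant is $3/5$. We add this one requirement and keep every other hypothesis of RRZ, including their constants. For smaller margins, where the first assertion can fail, we neither prove nor disprove the second assertion for general designs.

We briefly review related work. Normalized scores, and their use in bounding selection errors, come from \citet{Rossell}, whose method RRZ extend. Penalties of order $\ln p$ go back to \citet{FG}, and \citet{ZS} added a $\ln\ln p$ term to them. Consistency under general designs was studied by \citet{Wainwright}, \citet{KKC}, \citet{AL}, \citet{GA} and \citet{ZLY}, among others, but not under the block-wise conditions considered here.

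The closest precedent for our calculation is \citet{Rad}, who applied a Chernoff bound to the difference between the residual sums of squares of two models of equal size. Bounding a random sum through a moment of order less than one is a classical device for multiplicative cascades \citep{KP}, and fractional powers of likelihood ratios are familiar in Bayesian asymptotics \citep{WH}. What we add is a recursion in which the order of the moment changes from block to block. Our counterexamples use the logarithmic growth of averages of $e^{z^2/2}$ for Gaussian $z$, whose effect on sums of Bayes factors was noted by \citet{YW}.

Section~\ref{sec:setting} recalls the selector. Section~\ref{sec:results} states the consistency results and the counterexamples, and Section~\ref{sec:discussion} concludes. All proofs are in Section~\ref{sec:proofs}.

\textbf{Notation:} The set $V=\{1,\ldots,p\}$ is split into a fixed number of blocks $B_1,\ldots,B_b$. The support of $\bbeta^*$ is $S$. Block $j$ has active set $S_j=S\cap B_j$, of size $s_j$, and $q_j=|B_j|-s_j$ inactive variables. We write $\bB$ for the set of vectors with support $S$ such that $|\beta_i|\ge\beta^*_{\min,j}$ for all $j$ and $i\in S_j$. For $A\subseteq V$, the matrix $\bX_A$ has the columns indexed by $A$, and $R_A$ is the orthogonal projection onto the orthogonal complement of their span. For a random variable $Y\ge0$ and $\alpha>0$, we write $\|Y\|_\alpha=(\E Y^\alpha)^{1/\alpha}$. By Jensen's inequality this is nondecreasing in $\alpha$.

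\section{Externally-informed penalties}\label{sec:setting}

\subsection{The selector}

Let $\M$ be a collection of subsets of $V$, and let $\kappa_1,\ldots,\kappa_b>0$ be penalties. Put $\kappa(A)=\sum_j\kappa_j|A\cap B_j|$. The score and the normalized score of $M\in\M$ are
\[
C(M)=\tfrac12\|\by\|^2-\tfrac12\|R_M\by\|^2-\kappa(M),
\qquad
NC(M)=\frac{e^{C(M)}}{\sum_{M'\in\M}e^{C(M')}} .
\]
The selector $\hat S^{ei}$ is any maximizer of $C$ over $\M$.

\subsection{General assumptions}

As in RRZ, we assume that $S\in\M$ and that $s_j,q_j\ge1$. All quantities other than $b$ may depend on $n$, and limits are taken as $n\to\infty$. The design enters through
\[
\rho(\bX)=\min_{M\in\M:\,M\not\supseteq S}\lambda_{\min}\big(n^{-1}\bX_{S\setminus M}^\top R_M\bX_{S\setminus M}\big).
\]
Since $R_M\bX\bbeta^*=R_M\bX_{S\setminus M}\bbeta^*_{S\setminus M}$, every $M\in\M$ and $\bbeta^*\in\bB$ satisfy
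\begin{equation}\label{eq:rho}
\|R_M\bX\bbeta^*\|^2\;\ge\; n\rho(\bX)\sum_{j=1}^b|S_j\setminus M|\,(\beta^*_{\min,j})^2 .
\end{equation}
RRZ also assume that candidate models have full rank and that the maximizer is unique. We need neither assumption.

\section{Selection properties}\label{sec:results}

Section~\ref{ssec:sufficient} gives sufficient conditions for consistency. Section~\ref{ssec:necessary} shows that the one condition we add cannot be dropped, and that its constant is sharp.

\subsection{Sufficient conditions}\label{ssec:sufficient}

The strategy is to study the single random variable
\[
W=\frac1{NC(S)}=\sum_{M\in\M}e^{C(M)-C(S)} .
\]
If $\hat S^{ei}\ne S$ then $NC(S)\le1/2$. Markov's inequality and $1-1/W\le\ln W$ therefore give
\begin{equation}\label{eq:reduce}
\tfrac12P(\hat S^{ei}\ne S)\;\le\;\sum_{M\in\M\setminus\{S\}}\E\,NC(M)\;=\;\E(1-1/W)\;\le\;\E\ln W .
\end{equation}
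The mean of $W$ is typically infinite, but its moments of order less than one are easy to bound. Allowing one more inactive variable splits the sum in two, and one of the two parts acquires an independent factor $e^{Z^2/2-\kappa_j}$ with $Z\sim N(0,1)$. Iterating gives the following inequality, which holds for every $n$, design and choice of penalties.

\begin{prop}\label{prop:main}
Let $0<\tau\le t_j\le t<1$ for $j=1,\ldots,b$. For every $\bbeta^*\in\bB$,
\[
\E\ln W\;\le\;\frac1\tau\sum_{j=1}^b\left[\frac{q_j\,e^{-t_j\kappa_j}}{\sqrt{1-t_j}}
+s_j\exp\Big\{\tau\kappa_j-\frac{\tau(1-t)}2\,n\rho(\bX)(\beta^*_{\min,j})^2\Big\}\right].
\]
\end{prop}

The first term accounts for false inclusions and the second for omissions. To state the asymptotic results, define
\[
\gamma=\frac12\Big(1+\max_j\frac{\ln q_j}{\kappa_j}\Big),
\qquad
\nu_j=\sqrt{\frac{(1-\gamma)\,n\rho(\bX)}6}\;\beta^*_{\min,j}.
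\]
Assumptions A1 and A2 below are those of RRZ, and A1$'$ is the correction.

\medskip
\noindent(A1)\quad For each $j$, $\;f_j:=\kappa_j-\ln q_j\to\infty$.

\smallskip
\noindent(A1$'$)\quad For each $j$, $\;\liminf_n f_j/\ln\kappa_j>3/5$.

\smallskip
\noindent(A2)\quad For each $j$, $\;g_j:=\nu_j-\sqrt{\kappa_j}-\sqrt{\ln s_j}\to\infty$.

\begin{thm}\label{thm:main}
Assume A1, A1$'$ and A2. Then $\sup_{\bbeta^*\in\bB}\E\ln W\to0$. In particular,
\[
\lim_{n\to\infty}\sup_{\bbeta^*\in\bB}\sum_{M\in\M\setminus\{S\}}\E\,NC(M)=0
\qquad\text{and}\qquad
\lim_{n\to\infty}\inf_{\bbeta^*\in\bB}P(\hat S^{ei}=S)=1 .
\]
\end{thm}

Theorem~3.3 of RRZ claims these two limits under A1 and A2 alone. Given A1, Assumption A1$'$ is automatic when $q_j$ is bounded. When $q_j\to\infty$, it asks that $\kappa_j\ge\ln q_j+c\ln\ln q_j$ eventually, for some $c>3/5$. For example, the BIC-type penalty $\kappa_j=\ln q_j+\frac12\ln n$ satisfies it whenever $\ln p\le n^{a}$ for some $a<5/6$.

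\begin{thm}\label{thm:rate}
Assume A1 and A2, and that $f_j\ge2\ln\kappa_j$ for all $j$ and all large $n$. Then, for all large $n$,
\[
\sup_{\bbeta^*\in\bB}P(\hat S^{ei}\ne S)\;\le\;\frac83\sum_{j=1}^b
\Big[e^{-f_j/2}+e^{-\{(\nu_j-\sqrt{\kappa_j})^2-\ln s_j\}}\Big].
\]
\end{thm}

The first bound in Theorem~3.4 of RRZ has the same form, with the two exponents multiplied by $\delta$ and $\delta/2$ for $\delta<1$. The condition $f_j\ge2\ln\kappa_j$ holds eventually whenever $\gamma$ stays away from one, as it does for their oracle penalties.

\subsection{Necessary conditions}\label{ssec:necessary}

\begin{prop}\label{prop:counter}
In each of the following cases, A1 and A2 hold and yet $\sum_{M\ne S}\E\,NC(M)\to1$ for some $\bbeta^*\in\bB$.
\begin{enumerate}
\item[(i)] There is one block, $\bX=\sqrt n\,I_n$, $S=\{1\}$, $\beta^*_{\min,1}=1$, $\M$ contains all subsets, and $f_1\to\infty$ with $f_1-\frac12\ln\ln n\to-\infty$.
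\item[(ii)] For any given $c\in(0,3/5)$, a two-block problem, constructed in the proof, in which $f_1/\ln\kappa_1\to c$ and $f_2/\ln\kappa_2\to\infty$.
\end{enumerate}
\end{prop}

Part (i) refutes Theorem~3.3 of RRZ as printed. No single overfitted model is likely to beat $S$ in this example, but together the overfitted models take almost all the mass. Part (ii) shows that $3/5$ cannot be replaced by a smaller constant in Theorem~\ref{thm:main}.

The gap in the original argument is a matter of uniformity. Lemma~S3.10 of RRZ bounds $\E\,NC(M)$ by $e^{-\psi A_T}$ for a \emph{fixed} $\psi<1$ and large $n$. It is then applied with a $\psi$ that depends on $n$, and that stays away from one only if $\ln q_j=O(f_j)$ for all $j$. In that regime $\kappa_j=O(f_j)$, so Theorems~\ref{thm:main} and~\ref{thm:rate} both apply.

\section{Discussion}\label{sec:discussion}

Strong consistency of block $\ell_0$ penalties follows from one fractional moment bound, with no distinction between overfitted, underfitted and non-nested models. The bound also explains the correction. The integral $\E e^{tZ^2/2}=(1-t)^{-1/2}$ costs a factor of up to $\sqrt{\kappa_j}$ per inactive variable, and A2 leaves five sixths of the margin $f_j$ to pay for it. This gives the threshold $(1/2)/(5/6)=3/5$.

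We leave open the boundary case $f_j\sim\frac35\ln\kappa_j$. We also leave open whether $P(\hat S^{ei}=S)\to1$ holds for every design under A1 and A2 alone. By Proposition~\ref{prop:counter}, this cannot be obtained from concentration of the normalized scores.

\bigskip
\begin{center}
{\large\bf SUPPLEMENTARY MATERIAL}
\end{center}

\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Proofs}\label{sec:proofs}

Section~\ref{ssec:pf1} contains the whole consistency proof. Section~\ref{ssec:pf2} is needed only for the counterexamples.

\subsection{Proofs of Section~\ref{ssec:sufficient}}\label{ssec:pf1}

\subsubsection{Proof of Proposition~\ref{prop:main}}

For an inactive variable $l$ in block $j$, put $\alpha_l=t_j$ and $a_l=e^{-t_j\kappa_j}/\sqrt{1-t_j}$. Label the inactive variables $1,\ldots,q$ so that $\alpha_1\le\cdots\le\alpha_q$, and set $\alpha_{q+1}=t$.

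Fix $K\subseteq S$. For $1\le l\le q+1$ and $K\subseteq A\subseteq K\cup\{1,\ldots,l-1\}$, define
\[
W_l(A)=\sum_{\substack{U\subseteq\{l,\ldots,q\}\\ A\cup U\in\M}}
\exp\Big\{\tfrac12\|R_A\beps\|^2-\tfrac12\|R_{A\cup U}\by\|^2-\kappa(U)\Big\},
\qquad
w_l=\max_A\|W_l(A)\|_{\alpha_l}.
\]
Since $R_{A\cup U}=R_{A\cup U}R_A$, the variable $W_l(A)$ depends on $\beps$ only through $R_A\beps$.

We first bound $w_{q+1}$. If $A\notin\M$ then $W_{q+1}(A)=0$. Otherwise $W_{q+1}(A)=\exp(-\mu^\top\beps-\|\mu\|^2/2)$ with $\mu=R_A\bX\bbeta^*$, and so $\|W_{q+1}(A)\|_t=\exp\{-(1-t)\|\mu\|^2/2\}$. By \eqref{eq:rho},
\begin{equation}\label{eq:base}
w_{q+1}\le\exp\Big\{-\sum_j|S_j\setminus K|\,h_j\Big\},
\qquad h_j:=\frac{1-t}2\,n\rho(\bX)(\beta^*_{\min,j})^2 .
\end{equation}

For $l\le q$, splitting the sum according to whether $l\in U$ gives
\[
W_l(A)=W_{l+1}(A)+e^{Z^2/2-\kappa(\{l\})}\,W_{l+1}(A\cup\{l\}),
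\qquad Z^2:=\|(R_A-R_{A\cup\{l\}})\beps\|^2 .
\]
The projection $R_A-R_{A\cup\{l\}}$ has rank at most one and is orthogonal to $R_{A\cup\{l\}}$. Hence $Z^2$ is independent of $W_{l+1}(A\cup\{l\})$, and $\E e^{\alpha_lZ^2/2}\le(1-\alpha_l)^{-1/2}$. Using $(x+y)^{\alpha_l}\le x^{\alpha_l}+y^{\alpha_l}$, and then $\alpha_l\le\alpha_{l+1}$, we get
\[
\E\,W_l(A)^{\alpha_l}\le\E\,W_{l+1}(A)^{\alpha_l}+a_l\,\E\,W_{l+1}(A\cup\{l\})^{\alpha_l}\le(1+a_l)\,w_{l+1}^{\alpha_l}.
\]
Thus $w_l\le e^{a_l/\tau}w_{l+1}$. Iterating, and using $\tau\le\alpha_1$ and \eqref{eq:base},
\begin{equation}\label{eq:iterate}
\E\,W_1(K)^\tau\le\exp\Big\{\sum_{l=1}^qa_l-\tau\sum_j|S_j\setminus K|\,h_j\Big\}.
\end{equation}

Finally, $\|R_S\by\|=\|R_S\beps\|\le\|R_K\beps\|$. Grouping the models by $K=M\cap S$ therefore gives $W\le\sum_{K\subseteq S}e^{\kappa(S\setminus K)}W_1(K)$, where each $W_1(K)$ is built from its own $K$. By subadditivity of $x\mapsto x^\tau$ and \eqref{eq:iterate},
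\[
\E\,W^\tau\le e^{\sum_la_l}\sum_{K\subseteq S}\prod_je^{\tau(\kappa_j-h_j)|S_j\setminus K|}
=e^{\sum_la_l}\prod_j\big(1+e^{\tau(\kappa_j-h_j)}\big)^{s_j}.
\]
The result follows from $\tau\,\E\ln W\le\ln\E\,W^\tau$ and $\ln(1+x)\le x$. \qed

\subsubsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:rate}}

Take $n$ so large that $f_j\ge6$ and $g_j\ge0$ for all $j$. Let $x=\min_jf_j/\kappa_j=2(1-\gamma)\in(0,1]$, and choose
\[
\tau=1-\max\Big\{\frac x4,\;\max_j\frac1{\kappa_j}\Big\},\qquad
t=1-\frac x{6\tau},\qquad
t_j=\min\Big\{t,\;1-\frac1{\kappa_j}\Big\}.
\]
Then $3/4\le\tau\le t_j\le t<1$, and
\[
\frac{\tau(1-t)}2=\frac{1-\gamma}6,\qquad
(1-t_j)\kappa_j\le\frac{f_j}{6\tau},\qquad
\frac1{1-t_j}\le\min\Big\{\kappa_j,\frac6x\Big\}.
\]
Proposition~\ref{prop:main} now gives, for every $\bbeta^*\in\bB$,
\begin{equation}\label{eq:final}
\E\ln W\le\frac43\sum_{j=1}^b\Big[\min\{\kappa_j,6/x\}^{1/2}\,e^{-(1-\frac1{6\tau})f_j}+s_j\,e^{\kappa_j-\nu_j^2}\Big].
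\end{equation}

By A2, $\nu_j^2\ge\kappa_j+\ln s_j+g_j^2$, so the second term is at most $e^{-g_j^2}\to0$. By A1$'$, there is a fixed $\eta\in(0,5/6)$ such that $\sqrt{\kappa_j}\le e^{(5/6-\eta)f_j}$ for all $j$ and large $n$. If $x\le\eta$ and $n$ is large, then $\tau\ge1-\eta/4$, so $1/(6\tau)\le1/6+\eta/2$ and the first term is at most $e^{-\eta f_j/2}$. If $x>\eta$, the first term is at most $\sqrt{6/\eta}\,e^{-7f_j/9}$, because $\tau\ge3/4$. Both bounds vanish, and \eqref{eq:reduce} completes the proof of Theorem~\ref{thm:main}.

If $f_j\ge2\ln\kappa_j$, the first term in \eqref{eq:final} is at most $e^{f_j/4-7f_j/9}\le e^{-f_j/2}$. Also $\nu_j^2-\kappa_j\ge(\nu_j-\sqrt{\kappa_j})^2$, since $\nu_j\ge\sqrt{\kappa_j}$. With \eqref{eq:reduce}, this proves Theorem~\ref{thm:rate}. \qed

\subsection{Proofs of Section~\ref{ssec:necessary}}\label{ssec:pf2}

\subsubsection{An auxiliary result}

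\begin{lem}\label{lem:bins}
Let $z_1,\ldots,z_q$ be independent $N(0,1)$ variables, let $\lambda=\sqrt{2\ln q}$, and fix $\eta\in(0,1)$. With probability tending to one as $q\to\infty$, every integer $m$ with $|m|\le(1-\eta)\lambda$ satisfies
\[
\sum_{i=1}^qe^{z_i^2/2}\,I(m\le z_i<m+1)\ge q/3 .
\]
\end{lem}

\begin{proof}
Each summand has mean $(2\pi)^{-1/2}>1/3$. For large $q$ it is at most $e^{((1-\eta)\lambda+1)^2/2}\le q^{1-\eta}$, so the sum has variance at most $q^{2-\eta}$. By Chebyshev's inequality, each of the $O(\lambda)$ values of $m$ fails with probability $O(q^{-\eta})$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:counter}}

Since $\sum_{M\ne S}NC(M)=1-1/W$, it suffices to check A1--A2 and show that $W\to\infty$ in probability.

\textbf{Part (i).} Here $q_1=n-1$, $\rho(\bX)=1$ and $\kappa_1\sim\ln n$. Assumption A1 is given, and A2 holds because $\nu_1^2=nf_1/(12\kappa_1)$ grows much faster than $\kappa_1$. Keep only the models $\{1,i\}$ in $W$, and apply Lemma~\ref{lem:bins} with $q=q_1$ and $\eta=1/2$. There are at least $\lambda/2$ admissible integers $m$. So, with probability tending to one,
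\[
W\ge\sum_{i=2}^ne^{\epsilon_i^2/2-\kappa_1}\ge\frac\lambda2\cdot\frac{q_1}3\,e^{-\kappa_1}=\frac{\sqrt{2\ln(n-1)}}6\,e^{-f_1}\to\infty .
\]

\textbf{Part (ii).} The idea is to let $u$ inactive variables from block 1 jointly imitate an active variable from block 2. Since $1/2-c+c/6>0$, we can fix a small $\eta\in(0,1/2)$ and then a large integer $u\ge2$ such that, with $a=(1-2\eta)^2/6$,
\[
\Delta:=(u-1)(1/2-c+ac)-c>0 .
\]
Let $q=\lfloor(n-3)/u\rfloor$, $v=uq+1$, $p=v+2$ and $S=\{v,v+1\}$. Block 2 is $\{v,v+2\}$ and block 1 contains all other variables, so that $q_1=uq$ and $q_2=s_1=s_2=1$. With $e_1,\ldots,e_n$ the standard basis of $\R^n$, column $i$ of $\bX$ is $\sqrt n(e_i+e_v)$ for $i<v$, and $\sqrt n\,e_i$ for $i\ge v$.

Split $\{1,\ldots,uq\}$ into $u$ groups of size $q$. Let $\M$ consist of $S$ and of all models $M=U\cup\{v+1\}$ in which $U$ has one variable from each group. Within the span of $\{e_i:i\in U\cup S\}$, the columns of such an $M$ span the hyperplane with unit normal $(e_v-\sum_{i\in U}e_i)/\sqrt{u+1}$. Hence $\rho(\bX)=1/(u+1)$ and
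\begin{equation}\label{eq:example}
C(M)-C(S)=\sum_{i\in U}\Big(\frac{\epsilon_i^2}2-\kappa_1\Big)+\kappa_2
-\frac{\big(\sqrt n\,\beta_v^*+\epsilon_v-\sum_{i\in U}\epsilon_i\big)^2}{2(u+1)} .
\end{equation}

With $\lambda=\sqrt{2\ln q}$ and $m=\lfloor(1-2\eta)\lambda\rfloor$, set
\[
f_1=c\ln\ln q,\qquad \kappa_2=f_2=a(u-1)f_1,\qquad
\beta^*_{v+1}=\beta^*_{\min,1}=1,\qquad \beta^*_v=\beta^*_{\min,2}=\frac{um}{\sqrt n}.
\]
Then A1 holds, $f_1/\ln\kappa_1\to c$, $f_2/\ln\kappa_2\to\infty$ and $1-\gamma=f_1/(2\kappa_1)$. Assumption A2 holds in block 1 as in Part (i). It holds in block 2 because
\[
\nu_2^2=\frac{f_1}{2\kappa_1}\cdot\frac{u^2m^2}{6(u+1)}\sim\frac{u^2}{u+1}\,af_1,
\qquad\text{and}\qquad \frac{u^2}{u+1}>u-1 .
\]

Consider the integer vectors $(m_1,\ldots,m_u)$ with sum $um$ whose first $u-1$ entries lie within $\eta\lambda/u$ of $m$. There are at least $(\eta\lambda/u)^{u-1}$ of them, and all their entries satisfy $|m_k|\le(1-\eta)\lambda$. For each such vector, keep in $W$ the models whose variable $i$ from group $k$ has $\epsilon_i\in[m_k,m_k+1)$, for every $k$. Different vectors give disjoint sets of models, and all these models have $|um-\sum_{i\in U}\epsilon_i|\le u$. By \eqref{eq:example} and Lemma~\ref{lem:bins}, applied to each group, with probability tending to one
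\[
W\ge\Big(\frac{\eta\lambda}u\Big)^{u-1}\Big(\frac q3\Big)^ue^{-u\kappa_1+\kappa_2}\,e^{-\frac{(u+|\epsilon_v|)^2}{2(u+1)}}
=c'\,(\ln q)^{\Delta}\,e^{-\frac{(u+|\epsilon_v|)^2}{2(u+1)}},
\]
where $c'>0$ depends only on $u$ and $\eta$. Since $\Delta>0$, the right-hand side tends to infinity in probability. \qed

\end{document}
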